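\documentclass[leqno]{amsart}

\usepackage{amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}

\theoremstyle{remark}
\newtheorem{rmk}[subsection]{Remark}

\numberwithin{equation}{section}

\newcommand{\surj}{\twoheadrightarrow}
\newcommand{\ul}{\underline}
\newcommand{\Div}{{\rm div}}
\newcommand{\Spec}{{\rm Spec\,}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Res}{{\rm Res}}
\newcommand{\Fil}{{\rm Fil}}
\newcommand{\Reg}{{\rm Reg}^{\le 1}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}

\begin{document}

\title[Vanishing and non-vanishing of $K$-groups]
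{Vanishing and non-vanishing of $K$-groups \\
for $\mathbb{G}_a$ and abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of R\"ulling and Yamazaki asserts that a $K$-group of reciprocity
functors involving $\G_a$ and a Chow group of zero-cycles of degree zero
vanishes on every perfect field.
We give a short proof in positive characteristic and for algebraic
extensions of $\Q$, and we show that the assertion is false for every other
perfect field.
\end{abstract}

\keywords{Reciprocity functor, Chow group, $K$-group, Belyi map}
\subjclass[2020]{19E15 (14F42, 14C25, 19F15)}
\maketitle

\section{Introduction}
Fix a perfect field $k$ of characteristic $p\ge 0$, and write $\sE_k$ for the
category of its finitely generated field extensions.
The {\em reciprocity functors} of F. Ivorra and K. R\"ulling \cite{IvRu},
which go back to an idea of B. Kahn, assign abelian groups to the fields
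$L\in\sE_k$ and to the regular curves over them (see \S\ref{sect:review}).
Three kinds occur in this note:
\begin{itemize}
\item[(i)] smooth commutative algebraic groups over $k$;
\item[(ii)] the absolute K\"ahler differentials
$\Omega^1:L\mapsto\Omega^1_{L/\Z}$;
\item[(iii)] for a smooth projective $k$-scheme $X$, the functor
$\ul{CH}_0(X):L\mapsto CH_0(X_L)$ and its subfunctor
\[
\ul{CH}_0(X)^0:=\ker\bigl(\ul{CH}_0(X)\to\ul{CH}_0(\Spec k_X)\bigr),
\qquad k_X:=H^0(X,\sO_X).
\]
\end{itemize}
Multilinear maps out of reciprocity functors $\sM_1,\dots,\sM_n$ are
classified by a reciprocity functor $T(\sM_1,\dots,\sM_n)$, their
{\em $K$-group}. The main theorem of K. R\"ulling and T. Yamazaki
\cite[Thm.~1.1]{RY} states that
\begin{equation}\label{eq:vanish}
T(\G_a,\ul{CH}_0(X)^0,\sM_1,\dots,\sM_n)(L)=0
\end{equation}
for all smooth projective $X$, all $\sM_i$ and all perfect $L\in\sE_k$.

This statement cannot be proved at full strength, because
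{\em it is false in characteristic zero}.
Our main result determines exactly the perfect fields for which it holds.

\begin{thm}\label{thm:main}
Let $L\in\sE_k$ be perfect.
\begin{enumerate}
\item Suppose that $p>0$, or that $L$ is algebraic over $\Q$.
Then \eqref{eq:vanish} holds for every smooth projective $k$-scheme $X$ and
all reciprocity functors $\sM_1,\dots,\sM_n$ $(n\ge0)$.
\item Suppose that $p=0$ and that $L$ is not algebraic over $\Q$.
Let $E$ be the elliptic curve $w^2=u^3+1$ over $k$. Then there is a surjection
\[
T(\G_a,\ul{CH}_0(E)^0)(L)\surj\Omega^1_{L/\Z}\neq0 .
\]
\end{enumerate}
\end{thm}

The fields in (1) are the perfect fields with $\Omega^1_{L/\Z}=0$.
According to \cite{RY}, Kahn expected $T(\G_a,A)$ to vanish for every abelian
variety $A$. The proof of the theorem gives the following result, which
disproves this expectation in characteristic zero.

\begin{cor}\label{cor:main}
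For $L$ as in Theorem \ref{thm:main}~(1), we have
\[ T(\G_a,A,\sM_1,\dots,\sM_n)(L)=0 \]
for every abelian variety $A$ over $k$ and all reciprocity functors $\sM_i$.
For $L$ and $E$ as in Theorem \ref{thm:main}~(2), we have
$T(\G_a,E)(L)\ne0$.
\end{cor}

\begin{rmk}
\begin{enumerate}
\item
For $p>0$ our argument is the one Hiranouchi used for semi-abelian varieties
\cite[Lem.~2.1]{H}: the trace on $\G_a$ is surjective, and the other entry
becomes divisible by $p$ over a finite extension.
\item
For $p=0$ we take from \cite[\S3]{RY} the idea of writing a differential of
the third kind as $g\,df/f$ and applying the reciprocity law.
The new step is to choose a Belyi function \cite{Be1,Be2} for $f$.
The unwanted local symbols then vanish by the definition of the filtration.
This replaces the five cases and the power series computation of \cite{RY}.
We also need no change of base field for reciprocity functors, no Chow groups
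of singular curves and no separate argument for finite fields.
\item
The counterexample is the map $a\otimes P\mapsto a\,P^*(du/w)$.
Detecting zero-cycles by pulling back regular forms is an idea of Mumford
\cite{Mu1}. The transcendence degree of the field also plays a role in
Krishna's comparison of these $K$-groups with additive Chow groups
\cite[\S1]{Kr}.
Since $\Z$ is a unit for $T$, taking $\sM_i=\Z$ gives a counterexample to
\eqref{eq:vanish} for each $n$.
\item
The step of \cite{RY} that fails is identified in Remark \ref{rmk:gap}.
The vanishing result at the end of the introduction of \cite{RSY} is deduced
from \cite{RY}, so its proof is affected too.
\end{enumerate}
\end{rmk}

We collect the required facts from \cite{IvRu} in \S\ref{sect:review}.
In \S\ref{sect:curves} we prove a rigidity statement on curves.
In \S\ref{sect:end} we deduce the vanishing from it and then construct the
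counterexample. No result of \cite{RY} is used.

\section{Review of reciprocity functors}\label{sect:review}

\subsection{Generalities}\label{sect:gen}
Denote by $\Reg$ the category of regular $k$-schemes of dimension at most one
that are separated and of finite type over a field in $\sE_k$.
A reciprocity functor $\sM$ is in particular a Nisnevich sheaf with transfers
on $\Reg$ \cite[\S1]{IvRu}. It therefore has pull-backs along all morphisms
and traces along finite flat ones. We often omit pull-backs from the notation.
The pull-back to a closed point $z$ is written $s_z$.

If $U\in\Reg$ is connected, then $\sM(U)$ injects into the value of $\sM$ at
the function field of $U$. For a finite extension $K'/K$ in $\sE_k$, pull-back
followed by $\Tr_{K'/K}$ is multiplication by $[K':K]$.
If $K'/K$ is separable with Galois closure $K''$, the base change formula reads
\begin{equation}\label{eq:galois}
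\Tr_{K'/K}(m)=\sum_{\sigma\in{\rm Hom}_K(K',K'')}\sigma(m)
\quad\text{in }\sM(K''),\qquad m\in\sM(K').
\end{equation}

By a {\em curve} over a field we always mean a smooth, projective and
geometrically connected one.

\subsection{Local symbol}
Let $C$ be a curve over $L\in\sE_k$. For a closed point $z\in C$ with
valuation $v_z$ and for $r\ge1$, put
$U_z^{(r)}:=\{f\in L(C)^\times\mid v_z(f-1)\ge r\}$.
By \cite[1.5.3]{IvRu} there is a unique family of biadditive maps
\[ (-,-)_z:\sM(L(C))\times L(C)^\times\to\sM(L) \]
such that each $(m,-)_z$ kills some $U_z^{(r)}$ and
\begin{gather}
(m,f)_z=v_z(f)\,\Tr_{z/L}(s_z(m))\quad\text{if $m$ is regular at $z$},
\label{eq:regular}\\
\sum_{z\in C}(m,f)_z=0.\label{eq:reciprocity}
\end{gather}
Here $m$ is {\em regular} at $z$ if it extends to a neighborhood of $z$.
For $r\ge1$ one sets
\[ \Fil^r_z\sM:=\{m\in\sM(L(C))\mid (m,U_z^{(r)})_z=0\}. \]
By \eqref{eq:regular}, this group contains every element regular at $z$.

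\subsection{$K$-group of reciprocity functors}\label{sect:k-rf}
A {\em multilinear map} $\Phi:\sM_1\times\dots\times\sM_n\to\sN$ of
reciprocity functors is a multi-additive map on sections with three properties.
\begin{itemize}
\item[(L1)] It commutes with pull-backs.
\item[(L2)] It satisfies the projection formula in each variable.
That is, for $V\to U$ finite and flat, $m_j\in\sM_j(V)$ and
$m_i\in\sM_i(U)$ $(i\ne j)$,
\[
\Tr_{V/U}\Phi(m_1,\dots,m_n)=\Phi(m_1,\dots,\Tr_{V/U}(m_j),\dots,m_n).
\]
\item[(L3)] It sends $\Fil_z^r\sM_1\times\dots\times\Fil_z^r\sM_n$ into
$\Fil_z^r\sN$ for all $r\ge 1$ and all closed points $z$ of curves over fields
in $\sE_k$. (For $p>0$ this is also required on regular projective curves that
are not smooth. These will play no role.)
\end{itemize}
By \cite[4.2.4]{IvRu} there is a universal multilinear map
\[
\sM_1\times\dots\times\sM_n\to T(\sM_1,\dots,\sM_n),\qquad
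(m_1,\dots,m_n)\mapsto m_1\otimes\dots\otimes m_n .
\]
By its construction, $T(\sM_1,\dots,\sM_n)(L)$ is generated by the elements
\begin{equation}\label{eq:generate}
\Tr_{L'/L}(m_1\otimes\dots\otimes m_n),\qquad
L'/L\text{ finite},\ m_i\in\sM_i(L').
\end{equation}
We abbreviate $\sM_1,\dots,\sM_n$ to $\ul{\sM}$ and
$m_1\otimes\dots\otimes m_n$ to $\ul m$.

\subsection{Examples of reciprocity functors}\label{sect:ex}
For $X$ smooth and projective, $\ul{CH}_0(X)$ comes from the largest homotopy
invariant quotient of the Nisnevich sheaf with transfers represented by $X$
(\cite[2.2]{HK}, \cite[2.3.5]{IvRu}).
So a $k$-morphism $\phi:U\to X$ with $U\in\Reg$ has a class
$[\phi]\in\ul{CH}_0(X)(U)$, natural in $U$ and in $X$.
For $U=\Spec L$ it is the usual class of an $L$-rational point.
An abelian variety $A$ is a homotopy invariant sheaf with transfers
\cite[\S3]{SpSz}. Its identity map therefore induces the Albanese morphism of
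reciprocity functors
\begin{equation}\label{eq:alb}
\ul{CH}_0(A)^0\to A,\qquad [P]-[0]\mapsto P .
\end{equation}

Let $p=0$. For $q\ge0$, the sheaf $\Omega^q:U\mapsto H^0(U,\Omega^q_{U/\Z})$,
with the usual pull-backs and traces, is a reciprocity functor
\cite[\S2]{IvRu}, and $\Omega^0=\G_a$. Its local symbol is
\begin{equation}\label{eq:res}
(\alpha,f)_z=\Res_z\Bigl(\alpha\wedge\frac{df}{f}\Bigr).
\end{equation}
Here $\Res_z=\Tr_{z/L}\circ\partial_z$, and
$\partial_z:\Omega^{q+1}_{L(C)/\Z}\to\Omega^q_{L(z)/\Z}$ is the residue map,
which kills the forms regular at $z$.
(The right hand side of \eqref{eq:res} has the properties that characterize
the local symbol, by \cite[Prop.~2.12, Thm.~2.19]{Ru}.)

\begin{lem}\label{lem:fil}
If $p=0$, then $\Fil^r_z\G_a=\{g\in L(C)\mid v_z(g)\ge1-r\}$ for all $r\ge1$.
\end{lem}
\begin{proof}
If $v_z(g)\ge 1-r$ and $f\in U_z^{(r)}$, then $g\,df/f$ is regular at $z$,
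so $(g,f)_z=0$.
If $v_z(g)\le-r$, take $f=1+1/g\in U_z^{(r)}$.
Then $g\,df/f=-f^{-1}dg/g$, so $(g,f)_z=-v_z(g)[L(z):L]\ne0$.
\end{proof}

\begin{lem}\label{lem:enlarge}
Let $L\in\sE_k$ be perfect, $L'/L$ a finite extension and $m_i\in\sM_i(L)$.
If $a'\otimes\ul m=0$ in $T(\G_a,\ul{\sM})(L')$ for all $a'\in L'$, then
$a\otimes\ul m=0$ in $T(\G_a,\ul{\sM})(L)$ for all $a\in L$.
\end{lem}
\begin{proof}
As $L'/L$ is separable, $a=\Tr_{L'/L}(a')$ for some $a'\in L'$.
By (L2) we have $a\otimes\ul m=\Tr_{L'/L}(a'\otimes\ul m)$.
\end{proof}

\section{Case of curves}\label{sect:curves}

The vanishing part of Theorem \ref{thm:main} rests on the following statement.

\begin{prop}\label{prop:rigid}
Let $L$ be as in Theorem \ref{thm:main}~(1), let $C$ be a curve over $L$ and
let $x,y\in C(L)$. Let $\sN,\sM_1,\dots,\sM_n$ be reciprocity functors,
$\xi\in\sN(C)$ and $m_i\in\sM_i(L)$. Then for all $a\in L$
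\[
a\otimes(s_x(\xi)-s_y(\xi))\otimes\ul m=0
\quad\text{in }T(\G_a,\sN,\ul{\sM})(L).
\]
\end{prop}

In characteristic zero we use a form of Belyi's theorem.
We include his proof \cite{Be1,Be2}, which is short.

\begin{lem}[Belyi]\label{lem:belyi}
Let $x,y$ be closed points of a curve $C$ over $\overline{\Q}$.
There is a non-constant rational function $f$ on $C$ such that
\begin{itemize}
\item[(a)] each of $x,y$ is a zero or a pole of $f$;
\item[(b)] $f(z)=1$ at every zero $z$ of $df/f$.
\end{itemize}
\end{lem}
\begin{proof}
Choose a non-constant $h:C\to\PP^1$ and a finite Galois stable set
$B\subset\PP^1(\overline\Q)$ containing $h(x)$, $h(y)$ and the branch values
of $h$. Suppose that $B$ has $e>0$ points outside $\PP^1(\Q)$, and let
$q\in\Q[t]$ be the monic polynomial of degree $e$ with these roots.
Replace $h$ by $q\circ h$ and $B$ by $q(B\cup\{\infty\}\cup\{q'=0\})$.
The new pair has the same properties, and the new $B$ has at most $e-1$ points
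outside $\PP^1(\Q)$. By induction we may assume $B\subset\PP^1(\Q)$.
After enlarging $B$ and applying an element of ${\rm PGL}_2(\Q)$, we have
$B=\{\lambda_1,\dots,\lambda_s\}\subset\Q$ with $s\ge2$.

By partial fractions there are non-zero integers $N,n_1,\dots,n_s$ with
\[
\frac{N}{\prod_i(t-\lambda_i)}=\sum_i\frac{n_i}{t-\lambda_i},
\]
and $\sum_i n_i=0$ because $s\geq2$.
Put $b:=\prod_i(t-\lambda_i)^{n_i}$ and $f:=b\circ h$.
Every point of $h^{-1}(B)$ is a zero or a pole of $f$, hence a pole of $df/f$.
This gives (a), and shows that $h$ is \'etale at any zero $z$ of $df/f$.
Thus $h(z)$ is a zero of $db/b=N\,dt/\prod_i(t-\lambda_i)$.
Therefore $h(z)=\infty$ and $f(z)=b(\infty)=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rigid}]
We may assume $x\ne y$. By Lemma \ref{lem:enlarge} we may replace $L$ by any
finite extension that is chosen independently of $a$.

Suppose $p>0$. The group ${\rm Pic}^0(C_{\overline L})$ is divisible, so after
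enlarging $L$ we have $x-y=pD+\Div(h)$ with a divisor $D$ on $C$ and
$h\in L(C)^\times$.
Applying \eqref{eq:regular} and \eqref{eq:reciprocity} to $\xi$ and $h$ gives
$s_x(\xi)-s_y(\xi)\in p\,\sN(L)$. Since $pa=0$, we are done.

Suppose $L$ is algebraic over $\Q$. After enlarging $L$, there is $f\in L(C)$
as in Lemma \ref{lem:belyi}.
By Riemann--Roch and the residue theorem there is a form
$\theta\in H^0(C,\Omega^1_{C/L}(x+y))$ with residue $a$ at $x$ and $-a$ at
$y$. Write $\theta=g\,df/f$ and put
\[ \mu:=g\otimes\xi\otimes\ul m\in T(\G_a,\sN,\ul{\sM})(L(C)). \]
By (a), the form $df/f$ has simple poles at $x$ and $y$. Hence
\begin{equation}\label{eq:order}
v_z(g)\ge\min\{0,-v_z(df/f)\}\quad\text{for every closed point }z\in C .
\end{equation}

{\em 1st case: $z$ is not a zero of $df/f$.}
Then $g$ is regular at $z$ by \eqref{eq:order}, and
$\partial_z(\theta)=v_z(f)g(z)$. By \eqref{eq:regular} and (L1),
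\[
(\mu,f)_z=\Tr_{z/L}\bigl(\partial_z(\theta)\otimes s_z(\xi)\otimes\ul m\bigr).
\]
This is $a\otimes s_x(\xi)\otimes\ul m$ for $z=x$, it is
$-a\otimes s_y(\xi)\otimes\ul m$ for $z=y$, and it is zero otherwise.

{\em 2nd case: $z$ is a zero of $df/f$.}
By (b) the integer $r:=v_z(f-1)$ is positive, and $v_z(df/f)=r-1$.
So $g\in\Fil_z^r\G_a$ by \eqref{eq:order} and Lemma \ref{lem:fil}.
The other entries of $\mu$ are regular at $z$, so
$\mu\in\Fil^r_zT(\G_a,\sN,\ul{\sM})$ by (L3).
As $f\in U_z^{(r)}$, we get $(\mu,f)_z=0$.

The reciprocity law $\sum_z(\mu,f)_z=0$ is now the desired equality.
\end{proof}

\section{Completion of the proof}\label{sect:end}

\subsection{Vanishing}
We prove Theorem \ref{thm:main}~(1).
The hypothesis on $L$ passes to finite extensions.
By \eqref{eq:generate} it is therefore enough to show, for given
$\zeta\in\ul{CH}_0(X)^0(L)$ and $m_i\in\sM_i(L)$, that
$a\otimes\zeta\otimes\ul m=0$ for all $a\in L$.
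Lemma \ref{lem:enlarge} again allows us to enlarge $L$.

The connected components of $X_{\overline L}$ are the fibers over
$\Spec(k_X\otimes_k\overline L)$, so $\zeta$ has degree zero on each of them.
They are irreducible because $X$ is smooth.
Enlarging $L$ and using additivity, we may assume $\zeta=[P]-[Q]$ with
distinct points $P,Q\in X(L)$ on the same component of $X_{\overline L}$.
Any two points of an irreducible variety over $\overline L$ lie on an
irreducible closed subvariety of dimension one \cite[\S6, Lemma]{Mu2}.
Normalizing it and enlarging $L$ once more, we find a curve
$\pi:C\to\Spec L$, points $x,y\in C(L)$ and a $k$-morphism $\phi:C\to X$ with
$\phi(x)=P$ and $\phi(y)=Q$. Put
\[ \xi:=[\phi]-[Q\circ\pi]\in\ul{CH}_0(X)(C). \]
The morphisms $\phi$ and $Q\circ\pi$ agree at $y$, so they induce the same
homomorphism $k_X\to H^0(C,\sO_C)=L$. Hence $\xi\in\ul{CH}_0(X)^0(C)$.
Since $s_x(\xi)-s_y(\xi)=\zeta$, Proposition \ref{prop:rigid} with
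$\sN=\ul{CH}_0(X)^0$ finishes the proof.
\qed

\subsection{Non-vanishing}\label{sect:nonvan}
Let $p=0$. Let $E_0$ be the elliptic curve $w^2=u^3+1$ over $\Q$, so that
$E=E_0\times_\Q k$, and let
\[ \omega:=du/w\in H^0(E_0,\Omega^1_{E_0/\Q})=H^0(E_0,\Omega^1_{E_0/\Z}) \]
be its invariant differential.
For $U\in\Reg$, a point $P\in E(U)$ is a morphism $U\to E_0$, and so it
defines a form $P^*\omega\in\Omega^1(U)$.

\begin{lem}\label{lem:rho}
There is a morphism of reciprocity functors $\rho:T(\G_a,E)\to\Omega^1$ with
$\rho(a\otimes P)=a\,P^*\omega$.
\end{lem}
\begin{proof}
We check that $\Phi(a,P):=a\,P^*\omega$ is a multilinear map in the sense of
\S\ref{sect:k-rf}. It is additive in $a$ and satisfies (L1).
It is additive in $P$ because the pull-back of an invariant differential
$\omega$ along the group law is ${\rm pr}_1^*\omega+{\rm pr}_2^*\omega$.

By the injectivity in \S\ref{sect:gen}, it suffices to check (L2) for a finite
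field extension $K'/K$. Let $K''$ be its Galois closure. The map
$\Omega^1_{K/\Z}\to\Omega^1_{K''/\Z}=K''\otimes_K\Omega^1_{K/\Z}$ is injective,
so we may compute over $K''$. For $a\in K$ and $P\in E(K')$, we get from
\eqref{eq:galois}, (L1) and additivity that
\[
\Tr_{K'/K}\Phi(a,P)=\sum_\sigma\Phi(a,\sigma(P))=\Phi(a,\Tr_{K'/K}(P)).
\]
The same computation applies to the first variable.

For (L3), let $C$ be a curve over $K\in\sE_k$ and let $t$ be a local parameter
at a closed point $z$. Take $r\ge1$, $a\in\Fil_z^r\G_a$, $P\in E(K(C))$ and
$f=1+t^rh$ with $h\in\sO_{C,z}$. Then
\[
\Phi(a,P)\wedge\frac{df}{f}
=(at^{r-1})\cdot P^*\omega\wedge\frac{rh\,dt+t\,dh}{f}.
\]
The function $at^{r-1}$ is regular at $z$ by Lemma \ref{lem:fil}.
Since $E$ is proper, $P$ extends to $C$, so $P^*\omega$ is regular at $z$ too.
The displayed form is thus regular at $z$, and $(\Phi(a,P),f)_z=0$ by
\eqref{eq:res}. Hence $\Phi(a,P)\in\Fil_z^r\Omega^1$.
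\end{proof}

We now prove Theorem \ref{thm:main}~(2).
The Albanese morphism \eqref{eq:alb} and $\rho$ give morphisms of reciprocity
functors
\begin{equation}\label{eq:composite}
T(\G_a,\ul{CH}_0(E)^0)\to T(\G_a,E)\to\Omega^1 .
\end{equation}
The $L$-vector space $\Omega^1_{L/\Z}$ has dimension
${\rm trdeg}(L/\Q)>0$. As a group it is generated by the forms $b\,dt$ with
$b,t\in L$ and $t$ transcendental over $\Q$.
Given such $b$ and $t$, choose $c\in\overline L$ with $c^2=t^3+1$, and put
$L':=L(c)$ and $P:=(t,c)\in E(L')$. Then $c\neq0$ and $P^*\omega=dt/c$.
Therefore \eqref{eq:composite} sends
\[
\Tr_{L'/L}\Bigl(\frac{bc}{[L':L]}\otimes([P]-[0])\Bigr)
\quad\text{to}\quad
\Tr_{L'/L}\Bigl(\frac{b\,dt}{[L':L]}\Bigr)=b\,dt .
\]
So \eqref{eq:composite} is surjective on $L$-points.
\qed

\subsection{Proof of Corollary \ref{cor:main}}
The morphism \eqref{eq:alb} is surjective on every field in $\sE_k$.
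By \eqref{eq:generate} it induces a surjection
\[ T(\G_a,\ul{CH}_0(A)^0,\ul{\sM})(L)\surj T(\G_a,A,\ul{\sM})(L), \]
so the first assertion follows from Theorem \ref{thm:main}~(1).
The second holds because the surjection constructed in \S\ref{sect:nonvan}
factors through $T(\G_a,E)(L)$.
\qed

\begin{rmk}\label{rmk:gap}
For $p=0$, the argument of \cite[\S3]{RY} breaks down in its fourth case.
There one considers the symbol $(ag\otimes\eta\otimes\ul m,f)_z$, where $\eta$
is the class of the generic point of the curve, $f$ is a unit at $z$, and $g$
has a pole of order $r$ at $z$.
It is shown that $f$ is a $p$-th power modulo $U_z^{(r+1)}$ if $p>0$.
For $p=0$ the same computation shows only that $f$ is congruent to the
constant $c=f(z)$, and the contribution of $c$ is omitted.

This contribution need not vanish. Take the curve $E_L$, an $L$-rational point
$z$ and $n=0$. By \eqref{eq:res}, the Albanese map followed by $\rho$ sends
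$(ag\otimes\eta,c)_z$ to
\[ \pm\,a\,\Res_z(g\omega)\,\frac{dc}{c}\in\Omega^1_{L/\Z}. \]
This is non-zero whenever $a\,\Res_z(g\omega)\ne0$ and $c$ is transcendental
over $\Q$. When $L$ is algebraic over $\Q$, Lemma \ref{lem:belyi} removes the
problem by making every such constant equal to $1$.
\end{rmk}

\begin{thebibliography}{RSY}

\bibitem[Be1]{Be1}
G. V. Belyi,
{\em On Galois extensions of a maximal cyclotomic field},
Izv. Akad. Nauk SSSR Ser. Mat. {\bf 43} (1979), 267--276.

\bibitem[Be2]{Be2}
G. V. Belyi,
{\em A new proof of the three point theorem},
Sb. Math. {\bf 193} (2002), 329--332.

\bibitem[H]{H}
T. Hiranouchi,
{\em On certain products of algebraic groups over a finite field},
arXiv:1209.4457.

\bibitem[HK]{HK}
A. Huber and B. Kahn,
{\em The slice filtration and mixed Tate motives},
Compos. Math. {\bf 142} (2006), 907--936.

\bibitem[IR]{IvRu}
F. Ivorra and K. R\"ulling,
{\em K-groups of reciprocity functors},
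J. Algebraic Geom. {\bf 26} (2017), 199--278; arXiv:1209.1217.

\bibitem[Kr]{Kr}
A. Krishna,
{\em On $0$-cycles with modulus},
Algebra Number Theory {\bf 9} (2015), 2397--2415; arXiv:1504.03125.

\bibitem[Mu1]{Mu1}
D. Mumford,
{\em Rational equivalence of $0$-cycles on surfaces},
J. Math. Kyoto Univ. {\bf 9} (1969), 195--204.

\bibitem[Mu2]{Mu2}
D. Mumford,
{\em Abelian varieties},
Oxford University Press, 1970.

\bibitem[R]{Ru}
K. R\"ulling,
{\em The generalized de Rham--Witt complex over a field is a complex of
zero-cycles},
J. Algebraic Geom. {\bf 16} (2007), 109--169; erratum, ibid., 793--795.

\bibitem[RSY]{RSY}
K. R\"ulling, R. Sugiyama and T. Yamazaki,
{\em Tensor structures in the theory of modulus presheaves with transfers},
Math. Z. {\bf 300} (2022), 929--977; arXiv:1911.05291.

\bibitem[RY]{RY}
K. R\"ulling and T. Yamazaki,
{\em $K$-groups of reciprocity functors for $\G_a$ and abelian varieties},
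J. K-Theory {\bf 14} (2014), 556--569; arXiv:1312.4205.

\bibitem[SS]{SpSz}
M. Spie\ss{} and T. Szamuely,
{\em On the Albanese map for smooth quasi-projective varieties},
Math. Ann. {\bf 325} (2003), 1--17.

\end{thebibliography}

\end{document}
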